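\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ob}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Ba}{\mathscr{B}^a}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cls}{\operatorname{\overline{span}}}
\newcommand{\stepend}{\hfill$\blacksquare$}
\newcommand{\bulletline}{\begin{center}$\bullet\bullet\bullet$\end{center}}

\title{A Short Proof of the Skeide--Sumesh Theorem\\
on CP-H-Extendable Maps\thanks{AMS subject classification 46L08, 46L07}}
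\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When does a map between Hilbert modules transform inner products by a
completely positive map $\tau$? Skeide and Sumesh gave three equivalent
answers: in terms of linking algebras, of a left action, and of a quaternary
identity.

We prove their theorem in full generality without GNS-constructions and
without tensor products. The quaternary identity yields an explicit formula
for $\tau$. Complete positivity of $\tau$ and of the extension to the linking
algebras both come from one identity between Gram matrices.
\end{abstract}

\section{Introduction}

Let $E$ and $F$ be Hilbert modules over $C^*$-algebras $\cB$ and $\cC$,
neither of which need be unital. Given a linear map $\tau\colon\cB\to\cC$,
one calls $T\colon E\to F$ a \emph{$\tau$-map} if
\begin{equation}\label{tau}\tag{$*$}
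\AB{T(x),T(x')}=\tau(\AB{x,x'})\qquad(x,x'\in E).
\end{equation}
For homomorphisms $\tau$, Abbaspour Tabadkan and Skeide \cite{AbSk07}
described these maps by a ternary identity. For completely positive (CP)
$\tau$, Stinespring type representations were obtained by Asadi \cite{Asa09},
by Bhat, Ramesh, and Sumesh \cite{BRS12}, and by Skeide \cite{Ske12}. Skeide
and Sumesh \cite[Theorem 1.3]{SkSu14} then showed how to recognize such a map
when $\tau$ is not given. The purpose of this note is an elementary proof of
their result.

\bulletline

We fix the terminology. Homomorphisms are $*$-homomorphisms. The module $E$ is
\emph{full} if $\cls\AB{E,E}=\cB$. We write $\Ba(E)$ for the adjointable
operators on $E$, and
\[
\cL(E):=\begin{pmatrix}\cB&E^*\\E&\Ba(E)\end{pmatrix}\subset\Ba(\cB\oplus E)
\]
for the \emph{extended linking algebra}. Its four corners are regarded as
subspaces of $\cL(E)$. Thus $x^*x'=\AB{x,x'}$, and $xx'^*$ is the operator
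$y\mapsto x\AB{x',y}$. A linear map $T\colon E\to F$ is \emph{completely
bounded} if $\norm{T}_{cb}:=\sup_n\norm{T_n}<\infty$, where
$T_n\colon M_n(E)\to M_n(F)$ acts entrywise. The norm of $M_n(E)$ as a Hilbert
$M_n(\cB)$-module is the one it inherits from $M_n(\cL(E))$, and its first
column is the direct sum $E^n$. Finally, a
\emph{$\Ba(E)$-$\cC$-correspondence} is a Hilbert $\cC$-module $G$ with a left
action given by a unital homomorphism $\Ba(E)\to\Ba(G)$.

\begin{thm}[Skeide and Sumesh]\label{main}
Suppose $T$ is a linear map from a full Hilbert $\cB$-module $E$ to a Hilbert
$\cC$-module $F$, and put $F_T:=\cls T(E)\cC$. Each of the following
statements implies the other three.
\begin{enumerate}
\item\label{1}
$T$ is a $\tau$-map for a CP-map $\tau\colon\cB\to\cC$, which is then unique.

\item\label{2}
$T$ is \emph{CP-H-extendable}: there is a block-wise CP-map
\[
\sT=\begin{pmatrix}\sigma&T^*\\T&\vt\end{pmatrix}\colon
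\cL(E)\longrightarrow\cL(F_T),\qquad T^*(x^*):=T(x)^*,
\]
whose corner $\vt\colon\Ba(E)\to\Ba(F_T)$ is a homomorphism.

\item\label{3}
$T$ is completely bounded, and $F_T$ carries the structure of a
$\Ba(E)$-$\cC$-correspondence with $aT(x)=T(ax)$ for all $a\in\Ba(E)$ and
$x\in E$.

\item\label{4}
$T$ is completely bounded, and for all $x,x',y,y'\in E$,
\begin{equation}\label{quat}\tag{$**$}
\bigl\langle T(y),T(x\AB{x',y'})\bigr\rangle
=\bigl\langle T(x'\AB{x,y}),T(y')\bigr\rangle .
\end{equation}
\end{enumerate}
\end{thm}

In \cite{SkSu14}, the implications \ref{1} $\Rightarrow$ \ref{2} and \ref{2}
$\Rightarrow$ \ref{3} each use Paschke's GNS-construction \cite{Pas73} after
unitalizing a CP-map. The first also factors $T$ through an internal tensor
product. For \ref{4} $\Rightarrow$ \ref{3}, an action of the finite-rank
operators has to be constructed and extended to $\Ba(E)$. The longest step is
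\ref{3} $\Rightarrow$ \ref{1}. There, $\tau$ is defined on the algebraic
tensor product of $E^*$ and $E$ over $\Ba(E)$, and that space is identified
with a dense ideal in $\cB$. Boundedness of $\tau$ is then obtained by
reproving Blecher's theorem \cite[Theorem 4.3]{Ble97} that the internal tensor
norm is the module Haagerup norm. A second route from \ref{2} to \ref{1}, in
\cite[Section 3]{SkSu14}, rests on a generalized KSGNS-construction.

Dey and Trivedi \cite{DeTr14} extended the theorem to kernels, with a
Kolmogorov decomposition in the role of the GNS-construction. For maps with
values in Hilbert space operators, extensions to linking algebras are also
studied by Asadi, Behmani, Medghalchi, and Nikpey \cite{ABMN16} and by Asadi,
Behmani, and Joi\c{t}a \cite{ABJ18}.

\bulletline

Our proof has two main points. Firstly, $\tau$ can be written down. If $\cB$
has a unit $1=\sum_i\AB{z_i,z_i}$, put
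\begin{equation}\label{formula}
\tau(b):=\sum_i\AB{T(z_i),T(z_ib)}.
\end{equation}
Then \eqref{quat} with $x=y=z_i$, summed over $i$, \emph{is} Equation
\eqref{tau}. No question of well-definedness arises, and the bound
$\norm{\tau}\le\norm{T}_{cb}^2$ is the Cauchy--Schwarz inequality. For general
$\cB$, an approximate unit takes the place of $1$.

Secondly, a bounded $\tau$ that admits a $\tau$-map on a full module is
automatically CP, and this fact applies to $\sT$ as well. Indeed, the second
row of $\cL(E)$ is a full Hilbert $\cL(E)$-module, and on that row the natural
extension $\sT$ is itself a $\sT$-map. So no dilation is needed to see that
$\sT$ is CP.

\begin{rem}
We have not found these uses of \eqref{formula} and of the second row in the
literature. The other ingredients are known, although we prove them.
Lemma \ref{unit} is the standard approximate unit going back to Brown
\cite[Section 2]{Bro77}. Passing to columns by means of such approximate units
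is a basic technique of Blecher \cite{Ble97}. The statement of Lemma \ref{CP}
is part of \cite[Theorem 1.1]{SkSu14}, and our proof shortens the approximate
unit argument given there. Defining a representation first on unitaries is a
familiar device of dilation theory; compare Murphy \cite{Mur97}. The step
\ref{2} $\Rightarrow$ \ref{3} is a variant of Choi's multiplicative domain
argument \cite{Cho74}.
\end{rem}

\section{Proof of Theorem \ref{main}}

We prove the cycle \ref{1} $\Rightarrow$ \ref{2} $\Rightarrow$ \ref{3}
$\Rightarrow$ \ref{4} $\Rightarrow$ \ref{1}. Each step closes with
$\blacksquare$. The observations recover some side results of \cite{SkSu14}
and are not used in the proof.

Besides functional calculus and the Cauchy--Schwarz inequality, we need only
the following textbook facts (see \cite{Lan95,Pau02}). A unital $C^*$-algebra
is spanned by its unitaries. A CP-map between $C^*$-algebras is completely
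bounded, and its CB-norm equals its norm. Gram matrices
$[\AB{y_j,y_k}]_{j,k}$ are positive. Every element $y$ of a Hilbert
$\cC$-module lies in the closure of $y\cC$; in particular, $T(E)\subset F_T$.

\subsection*{Proof \ref{1} $\Longrightarrow$ \ref{2}}

We begin with two lemmas, which will also serve in the last step.

\begin{lem}\label{unit}
If $E$ is a full Hilbert $\cB$-module, there is a net of finite sums
$e_\lambda=\sum_i\AB{z_i^\lambda,z_i^\lambda}$, with $z_i^\lambda\in E$, such
that $\norm{e_\lambda}\le1$, $xe_\lambda\to x$ for all $x\in E$, and
$be_\lambda\to b$ for all $b\in\cB$.
\end{lem}

\begin{proof}
Let $\lambda=(S,\ve)$, where the finite set $S=\{x_1,\dots,x_n\}\subset E$
increases and $\ve>0$ decreases. Computing in the unitalization of $\cB$, put
$h:=\sum_i\AB{x_i,x_i}$ and $z_i^\lambda:=x_i(h+\ve)^{-1/2}$. Then
$e_\lambda=h(h+\ve)^{-1}$ is a contraction. For $x\in S$ we have
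$\AB{x,x}\le h$, whence
\[
\norm{x-xe_\lambda}^2\le\norm{(1-e_\lambda)h(1-e_\lambda)}
=\norm{\ve^2h(h+\ve)^{-2}}\le\ve .
\]
Thus $xe_\lambda\to x$. It follows that $be_\lambda\to b$ for $b=\AB{y,x}$
and, by fullness, for every $b\in\cB$.
\end{proof}

\begin{lem}\label{CP}
Let $\tau\colon\cB\to\cC$ be bounded and linear. If there is a $\tau$-map $T$
on a full Hilbert $\cB$-module, then $\tau$ is CP.
\end{lem}

\begin{proof}
For $b_1,\dots,b_n\in\cB$, Equation \eqref{tau} gives
\begin{equation}\label{gram}
\bigl[\tau(b_j^*e_\lambda b_k)\bigr]_{j,k}
=\sum_i\bigl[\AB{T(z_i^\lambda b_j),T(z_i^\lambda b_k)}\bigr]_{j,k}\ge0 .
\end{equation}
In the limit, $[\tau(b_j^*b_k)]_{j,k}\ge0$. This suffices, since every
positive element of $M_n(\cB)$ is a sum of $n$ matrices of the form
$[b_j^*b_k]_{j,k}$.
\end{proof}

Now assume \ref{1}. We first construct $\vt$. If $u\in\Ba(E)$ is unitary, then
by \eqref{tau} the assignment
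\[
\sum_iT(x_i)c_i\longmapsto\sum_iT(ux_i)c_i
\]
preserves inner products. So it is well defined, and it maps a dense submodule
of $F_T$ onto itself. Hence it extends to a unitary on $F_T$, which sends
$T(x)$ to $T(ux)$. Taking linear combinations of unitaries, we find for every
$a\in\Ba(E)$ an operator $\vt(a)\in\Ba(F_T)$ with
\begin{equation}\label{left}
\vt(a)T(x)=T(ax)\qquad(x\in E).
\end{equation}
Since $T(E)$ generates $F_T$, this equation determines $\vt(a)$. Consequently,
$\vt$ is linear, multiplicative, and unital. It preserves adjoints because
$\vt(u^*)=\vt(u)^{-1}=\vt(u)^*$ for unitary $u$.

Define $\sT$ as in \ref{2}, with this $\vt$ and with $\sigma:=\tau$. It is
bounded, because $\tau$ and $\vt$ are bounded and $\norm{T}^2\le\norm{\tau}$.
The second row $R:=E+\Ba(E)$ is a closed right ideal in $\cL(E)$, hence a
Hilbert $\cL(E)$-module. The inner product of $r=x+a$ and $r'=x'+a'$ is
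\[
r^*r'=\begin{pmatrix}\AB{x,x'}&(a'^*x)^*\\a^*x'&a^*a'\end{pmatrix}.
\]
As $E$ is full and $\Ba(E)$ is unital, $R$ is full. By \eqref{tau} and
\eqref{left},
\[
\sT(r^*r')
=\begin{pmatrix}\AB{T(x),T(x')}&(\vt(a')^*T(x))^*\\
\vt(a)^*T(x')&\vt(a)^*\vt(a')\end{pmatrix}
=\sT(r)^*\sT(r').
\]
So the restriction of $\sT$ to $R$ is a $\sT$-map into $\cL(F_T)$, viewed as a
Hilbert module over itself. By Lemma \ref{CP}, $\sT$ is CP.\stepend

\subsection*{Proof \ref{2} $\Longrightarrow$ \ref{3}}

As a restriction of the CP-map $\sT$, the map $T$ is completely bounded. Fix
$x\in E$ and $a\in\Ba(E)$, and consider the elements
$(r_1,r_2,r_3):=(x,\id_E,a^*)$ of $\cL(E)$. The matrix
\[
N:=\bigl[\sT(r_j^*r_k)\bigr]_{j,k}
=\begin{pmatrix}
\sigma(\AB{x,x})&T(x)^*&T(ax)^*\\
T(x)&\vt(\id_E)&\vt(a^*)\\
T(ax)&\vt(a)&\vt(aa^*)
\end{pmatrix}
\]
is positive in $M_3(\cL(F_T))$. Since $\vt$ is multiplicative, the row
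$v:=(0,\,\vt(a),\,-\id_{F_T})$ satisfies
\[
vN=\bigl(\vt(a)T(x)-T(ax),\;0,\;0\bigr).
\]
Therefore $vNv^*=0$. Hence $vN^{1/2}=0$, and so $vN=0$. This is \eqref{left}.
For $a=\id_E$ it shows that $\vt(\id_E)$ fixes the generating set $T(E)$. So
$\vt$ is unital, and it is the required left action.\stepend

\subsection*{Proof \ref{3} $\Longrightarrow$ \ref{4}}

For every $a\in\Ba(E)$ we have
\[
\AB{T(y),T(ay')}=\AB{T(y),aT(y')}=\AB{a^*T(y),T(y')}=\AB{T(a^*y),T(y')}.
\]
The choice $a=xx'^*$ gives \eqref{quat}.\stepend

\subsection*{Proof \ref{4} $\Longrightarrow$ \ref{1}}

With the elements from Lemma \ref{unit}, define linear maps
$\tau_\lambda\colon\cB\to\cC$ by
\[
\tau_\lambda(b):=\sum_i\AB{T(z_i^\lambda),T(z_i^\lambda b)}.
\]
The column $Z=(z_i^\lambda)_i$ has norm $\norm{e_\lambda}^{1/2}\le1$, and
$\tau_\lambda(b)$ is the inner product of the columns obtained by applying $T$
entrywise to $Z$ and to $Zb$. By the Cauchy--Schwarz inequality,
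$\norm{\tau_\lambda}\le\norm{T}_{cb}^2$.

Put $x=y=z_i^\lambda$ in \eqref{quat} and sum over $i$. Since $T$ is linear
and bounded, we get
\begin{equation}\label{key}
\tau_\lambda(\AB{x',y'})=\AB{T(x'e_\lambda),T(y')}
\longrightarrow\AB{T(x'),T(y')}.
\end{equation}
So the bounded net $(\tau_\lambda)$ converges pointwise on the dense subspace
$\operatorname{span}\AB{E,E}$, and therefore on all of $\cB$. Its limit $\tau$
is bounded and linear, and it fulfills \eqref{tau} by \eqref{key}. By Lemma
\ref{CP}, $\tau$ is CP. Any CP-map fulfilling \eqref{tau} is bounded and
agrees with $\tau$ on that dense subspace, so it equals $\tau$. The proof of
Theorem \ref{main} is complete.\stepend

\begin{ob}
The last step gives $\norm{\tau}\le\norm{T}_{cb}^2$. Conversely, $T_n$ is a
$\tau_n$-map, so that $\norm{T_n}^2\le\norm{\tau_n}=\norm{\tau}$. We recover
the equality $\norm{T}_{cb}^2=\norm{\tau}$ of \cite[Theorem 1.1]{SkSu14}.
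\end{ob}

\begin{ob}
If $\cB$ is unital, then $e_\lambda\to1$, so some $e_\lambda$ is invertible.
The elements $z_i:=z_i^\lambda e_\lambda^{-1/2}$ satisfy
$\sum_i\AB{z_i,z_i}=1$. With this single family, no limit has to be taken in
\eqref{key} or in \eqref{gram}. Hence every linear $T$ fulfilling \eqref{quat}
is a $\tau$-map for the CP-map \eqref{formula}. In particular, complete
boundedness is automatic in this case, as noted in
\cite[Observation 1.4]{SkSu14}.
\end{ob}

\begin{thebibliography}{ABMN16}
\small

\bibitem[ABJ18]{ABJ18}
M.~B. Asadi, R.~Behmani, and M.~Joi\c{t}a, \emph{On the ternary domain of a
completely positive map on a Hilbert $C^*$-module}, arXiv:1810.08987.

\bibitem[ABMN16]{ABMN16}
M.~B. Asadi, R.~Behmani, A.~R. Medghalchi, and H.~Nikpey, \emph{Completely
semi-$\varphi$-maps}, arXiv:1608.00188.

\bibitem[AS07]{AbSk07}
G.~Abbaspour Tabadkan and M.~Skeide, \emph{Generators of dynamical systems on
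Hilbert modules}, Commun. Stoch. Anal. \textbf{1} (2007), 193--207.

\bibitem[Asa09]{Asa09}
M.~B. Asadi, \emph{Stinespring's theorem for Hilbert $C^*$-modules},
J. Operator Theory \textbf{62} (2009), 235--238.

\bibitem[Ble97]{Ble97}
D.~P. Blecher, \emph{A new approach to Hilbert $C^*$-modules}, Math. Ann.
\textbf{307} (1997), 253--290.

\bibitem[Bro77]{Bro77}
L.~G. Brown, \emph{Stable isomorphism of hereditary subalgebras of
$C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[BRS12]{BRS12}
B.~V.~R. Bhat, G.~Ramesh, and K.~Sumesh, \emph{Stinespring's theorem for maps
on Hilbert $C^*$-modules}, J. Operator Theory \textbf{68} (2012), 173--178.

\bibitem[Cho74]{Cho74}
M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on
$C^*$-algebras}, Illinois J. Math. \textbf{18} (1974), 565--574.

\bibitem[DT14]{DeTr14}
S.~Dey and H.~Trivedi, \emph{$\mathfrak{K}$-families and CPD-H-extendable
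families}, arXiv:1409.3655.

\bibitem[Lan95]{Lan95}
E.~C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem[Mur97]{Mur97}
G.~J. Murphy, \emph{Positive definite kernels and Hilbert $C^*$-modules},
Proc. Edinburgh Math. Soc. \textbf{40} (1997), 367--374.

\bibitem[Pas73]{Pas73}
W.~L. Paschke, \emph{Inner product modules over $B^*$-algebras}, Trans. Amer.
Math. Soc. \textbf{182} (1973), 443--468.

\bibitem[Pau02]{Pau02}
V.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge
University Press, 2002.

\bibitem[Ske12]{Ske12}
M.~Skeide, \emph{A factorization theorem for $\varphi$-maps}, J. Operator
Theory \textbf{68} (2012), 543--547.

\bibitem[SS14]{SkSu14}
M.~Skeide and K.~Sumesh, \emph{CP-H-extendable maps between Hilbert modules
and CPH-semigroups}, J. Math. Anal. Appl. \textbf{414} (2014), 886--913;
arXiv:1210.7491. Numbering refers to the version of September 2013.

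\end{thebibliography}

\end{document}
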